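\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\In}{\mathopen{[\![}1,n\mathclose{]\!]}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Linear preservers of Schur matrix functionals:\\ a short proof by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ and $g$ be nowhere vanishing functions on $\Sn$ with values in a field $\F$, and let $\widetilde f$ and $\widetilde g$ be their Schur functionals on $\Mat_n(\F)$. De Seguins Pazzis proved that if a linear map $U$ pulls the zero set of $\widetilde g$ back to that of $\widetilde f$, then $U$ is bijective, $\widetilde g\circ U$ is proportional to $\widetilde f$, and the two functionals differ only by a scaling of the entries, permutations of the rows and columns, and possibly a transposition. We give a short proof over every field: Gaussian elimination extracts a monomial map from $U$, and a count of weights shows that this map converts $\widetilde g$ into the same multiple of $\widetilde f$. No classification of matrix subspaces is involved. We then recover the closed form of $U$, with its uniqueness statement.
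\end{abstract}

\section{Introduction}

\subsection{Notation}

In all that follows, $\F$ is any field and $n\geq 2$ is an integer. We write $\Mat_n(\F)$ for the space of $n$ by $n$ matrices over $\F$, and $\Mat_n(\F^*)$ for the set of those with no zero entry. A matrix $M$ has entries $M_{i,j}$ and columns $C_1(M),\dots,C_n(M)$. The entrywise product of matrices, or of vectors, is written $\star$. The standard basis of $\F^n$ is $(e_1,\dots,e_n)$. For $\sigma$ in the symmetric group $\Sn$, the matrix $P_\sigma$ is defined by $P_\sigma e_j=e_{\sigma(j)}$. The transposition of $i$ and $j$ is $\tau_{i,j}$.

A \textbf{cell} is a pair $u=(i,j)\in\In^2$. It determines an entry $M_u$ of each matrix $M$, and a matrix unit $E_u=e_ie_j^T$. A \textbf{line} is a row or a column of the array of cells. A \textbf{transversal} is a set of cells of the form
$$D_\sigma:=\bigl\{(\sigma(j),j)\mid j\in\In\bigr\},\qquad \sigma\in\Sn.$$

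\subsection{The problem}

The \textbf{Schur functional} of a map $f:\Sn\to\F^*$ is
$$\widetilde f:M\in\Mat_n(\F)\longmapsto\sum_{\sigma\in\Sn}f(\sigma)\prod_{j=1}^nM_{\sigma(j),j}.$$
Given a second map $g:\Sn\to\F^*$, an endomorphism $U$ of the vector space $\Mat_n(\F)$ is an \textbf{$(f,g)$-transformation} if $\widetilde g\circ U=\widetilde f$. We work with the weaker requirement
\begin{equation}\tag{$\calC$}\label{C}
\forall M\in\Mat_n(\F),\quad \widetilde g(U(M))=0\iff\widetilde f(M)=0.
\end{equation}
As $\F$ may be finite, equalities between functionals always mean equalities between functions.

The preservers of the determinant were found by Frobenius \cite{Frobenius} and Dieudonn\'e \cite{Dieudonne}, and those of the permanent by Marcus and May \cite{MarcusMay} and Botta \cite{Botta}. The case of arbitrary $f$, $g$ and $\F$ is due to de Seguins Pazzis \cite{dSP}, whose terminology we keep. His proof normalizes $f$ and $g$, classifies the subspaces of minimal codimension on which a Schur functional vanishes, and obtains a closed form for $U$ from its action on those subspaces. The main theorem is then deduced from the closed form. Later, Guterman, Meshulam and Spiridonov \cite{GMS} gave a short proof of the underlying dimension bound, and treated its equality case for the permanent. We know of no proof of the main theorem other than the original one, and our purpose is to give a direct one that omits all of these stages.

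\subsection{Equivalence of functionals, of rows and of columns}

The \textbf{transpose} of $f$ is $f^T:\sigma\mapsto f(\sigma^{-1})$, with functional $M\mapsto\widetilde f(M^T)$. By a \textbf{PH-map} we mean a map
\begin{equation}\label{PH}
T:M\longmapsto K\star(P_\sigma MP_\rho^{-1}),\qquad K\in\Mat_n(\F^*),\quad\sigma,\rho\in\Sn,
\end{equation}
that is, a linear map that takes each $E_{i,j}$ to a non-zero multiple of $E_{\sigma(i),\rho(j)}$. These maps form a group. The maps $f$ and $g$ are \textbf{PH-equivalent} if some PH-map is an $(f,g)$-transformation.

Indices $l,m$ are \textbf{column-$f$-equivalent} if they are equal or if, for some $z\in(\F^*)^n$, the functional $\widetilde f$ vanishes whenever $C_m(M)=z\star C_l(M)$. They are \textbf{row-$f$-equivalent} if they are column-$f^T$-equivalent.

\begin{Rem}
These are equivalence relations. Only transitivity needs a proof. Let $i,j,k$ be distinct, and assume that $\widetilde f$ vanishes when $C_j=z\star C_i$ and when $C_k=z'\star C_j$. Let $K$ have $j$-th column $z$, $k$-th column $z\star z'$, and ones elsewhere. Then $M\mapsto\widetilde f(K\star M)$ is alternating in columns $i,j$ and in columns $j,k$. It changes sign when columns $j$ and $k$ are exchanged, so it is alternating in columns $i,k$. Thus $\widetilde f$ vanishes when $C_k=z\star z'\star C_i$.
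\end{Rem}

The sizes of the row-$f$-classes, listed in non-increasing order, form a list $r(f)$. The column-$f$-classes give a list $c(f)=r(f^T)$.

\begin{Rem}\label{invariance}
If the PH-map \eqref{PH} satisfies \eqref{C}, then $\rho$ carries the column-$f$-classes onto the column-$g$-classes. Indeed, $T$ maps the subspace defined by $C_m=z\star C_l$ onto the one defined by $C_{\rho(m)}=z'\star C_{\rho(l)}$, where
$$z'_i=z_{\sigma^{-1}(i)}\,K_{i,\rho(m)}/K_{i,\rho(l)}.$$
In the same way, $\sigma$ carries the row-$f$-classes onto the row-$g$-classes.
\end{Rem}

\subsection{The main result, and plan of the article}

\begin{theo}[{de Seguins Pazzis \cite[Theorem 3.1]{dSP}}]\label{main}
Let $f,g:\Sn\to\F^*$, and let $U:\Mat_n(\F)\to\Mat_n(\F)$ be a linear map that satisfies \eqref{C}. Then:
\begin{enumerate}[(i)]
\item $U$ is a bijection;
\item $g$ is PH-equivalent to one of $f$ and $f^T$;
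\item the pair $(r(g),c(g))$ equals $(r(f),c(f))$ or $(c(f),r(f))$;
\item $\widetilde g\circ U=\alpha\widetilde f$ for some $\alpha\in\F^*$.
\end{enumerate}
\end{theo}

Points (iv) and (i) are obtained by polarization in Section \ref{polarsection}. Points (ii) and (iii) are proved in Section \ref{monomialsection}, whose key statement is Proposition \ref{key}: \emph{the monomial factor in the Bruhat decomposition of an $(f,g)$-transformation is again an $(f,g)$-transformation.} Section \ref{shapesection} is not needed for Theorem \ref{main}. It shows that the same tools give the closed form of $U$ \cite[Theorem 5.2]{dSP}. We do not revisit the further results of \cite{dSP} on central maps.

Every result that we use is proved below, but several ingredients have earlier sources. Lemma \ref{polar} is the classical polarization identity, which is Ryser's formula \cite{Ryser} in another guise. Inclusion-exclusion over the columns, with which Proposition \ref{scalar} starts, is used by Huang \cite[Lemma 2.1]{Huang} for functions vanishing on determinantal loci, and the test matrix that ends that proof comes from \cite[Proposition 5.9]{dSP}. The use of leading cells is Meshulam's \cite{Meshulam}, and for a transversal Lemma \ref{leading} amounts to a coefficient computation in \cite[Section 2]{GMS}. Lemma \ref{elimination} is the Bruhat decomposition of $\GL_{n^2}(\F)$, and Lemma \ref{rook} is folklore. That transversals cover the cells evenly is also the reason behind the polystability of the determinant and the permanent in \cite{BI}. What we believe to be new is Proposition \ref{key}, and the resulting route to the theorem.

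\section{From the zero set to the functional}\label{polarsection}

\subsection{The polar form}

To $f:\Sn\to\F^*$ we attach the symmetric $n$-linear form
$$\Phi_f\bigl(A^{(1)},\dots,A^{(n)}\bigr):=\sum_{\sigma,\rho\in\Sn}f(\sigma)\prod_{j=1}^nA^{(\rho(j))}_{\sigma(j),j}$$
on $\Mat_n(\F)$. For a set $S$ of cells, put $f[S]:=f(\sigma)$ if $S=D_\sigma$, and $f[S]:=0$ if $S$ is not a transversal. For all cells $u_1,\dots,u_n$, distinct or not, the definition gives
\begin{equation}\label{units}
\Phi_f(E_{u_1},\dots,E_{u_n})=f[\{u_1,\dots,u_n\}].
\end{equation}

\begin{lemma}\label{polar}
For all matrices $A^{(1)},\dots,A^{(n)}$,
$$\Phi_f\bigl(A^{(1)},\dots,A^{(n)}\bigr)=\sum_{I\subseteq\In}(-1)^{n-|I|}\,\widetilde f\Bigl(\sum_{k\in I}A^{(k)}\Bigr).$$
\end{lemma}

\begin{proof}
Expand the right-hand side. For $\sigma\in\Sn$ and a map $\rho:\In\to\In$, the term $f(\sigma)\prod_jA^{(\rho(j))}_{\sigma(j),j}$ occurs with coefficient $\sum_{I\supseteq\rho(\In)}(-1)^{n-|I|}$. This is $1$ if $\rho$ is onto, and $0$ otherwise.
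\end{proof}

\subsection{Proof of points (iv) and (i)}

\begin{prop}\label{scalar}
If the linear map $U$ satisfies \eqref{C}, then $\widetilde g\circ U=\alpha\widetilde f$ for some $\alpha\in\F^*$.
\end{prop}

\begin{proof}
Write $M=M^{(1)}+\cdots+M^{(n)}$, where $M^{(j)}$ is zero outside of column $j$. Every proper subsum has a zero column, so it is a zero of $\widetilde f$, and hence of $\widetilde g\circ U$. Lemma \ref{polar} therefore gives
$$\widetilde g(U(M))=\Phi_g\bigl(U(M^{(1)}),\dots,U(M^{(n)})\bigr).$$
Thus $\widetilde g\circ U$ is linear in each column, so that
$$\widetilde g(U(M))=\sum_{\varphi:\In\to\In}h(\varphi)\prod_{j=1}^nM_{\varphi(j),j},\quad\text{where }h(\varphi):=\widetilde g\Bigl(U\Bigl(\sum_jE_{\varphi(j),j}\Bigr)\Bigr).$$
By \eqref{C}, $h(\varphi)\neq0$ exactly when $\varphi$ is a permutation. Hence $\widetilde g\circ U$ is a Schur functional $\widetilde h$, with the same zeros as $\widetilde f$.

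Let $\sigma\in\Sn$ and $\tau=\tau_{i,j}$. At $P_\sigma+E_{\sigma(i),j}+tE_{\sigma(j),i}$, the two functionals take the values $f(\sigma)+tf(\sigma\tau)$ and $h(\sigma)+th(\sigma\tau)$. These vanish for the same $t\in\F$, so $h/f$ has the same value at $\sigma$ and at $\sigma\tau$. As transpositions generate $\Sn$, the ratio $h/f$ is constant.
\end{proof}

This is point (iv). Together with Lemma \ref{polar}, it yields
\begin{equation}\label{polarpreserved}
\Phi_g\bigl(U(A^{(1)}),\dots,U(A^{(n)})\bigr)=\alpha\,\Phi_f\bigl(A^{(1)},\dots,A^{(n)}\bigr).
\end{equation}
Suppose that $U(A)=0$. Given a cell $u_1$, complete it to a transversal $D=\{u_1,\dots,u_n\}$. By \eqref{polarpreserved} and \eqref{units},
$$0=\Phi_f(A,E_{u_2},\dots,E_{u_n})=f[D]\,A_{u_1}.$$
Hence $A=0$, which proves point (i).

\section{The reduction to a monomial map}\label{monomialsection}

Give the cell $(i,j)$ the integer \textbf{weight} $w(i,j):=ni+j$, and let $w(S)$ be the total weight of a set $S$ of cells. Distinct cells have distinct weights, whereas all transversals have the same weight, which we call $s$. The \textbf{leading cell} of a non-zero matrix is the lightest cell at which its entry is non-zero, and that entry is its \textbf{leading entry}.

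\subsection{Three lemmas}

\begin{lemma}\label{leading}
Let $S$ be a set of $n$ cells with $w(S)\geq s$. For each $u\in S$, let $A^{(u)}$ have leading cell $u$ and leading entry $a_u$. Then
$$\Phi_f\bigl((A^{(u)})_{u\in S}\bigr)=f[S]\prod_{u\in S}a_u.$$
\end{lemma}

\begin{proof}
Expand each argument in matrix units and use \eqref{units}. Choosing the leading cell in every argument gives the stated term. Any other choice gives $n$ cells whose weights add up to more than $s$, so they do not form a transversal.
\end{proof}

\begin{lemma}\label{elimination}
Let $U$ be a linear bijection of $\Mat_n(\F)$. There are a permutation $\pi$ of the cells and, for each cell $u$, a matrix $A^{(u)}$ with leading cell $u$ and leading entry $1$, such that $U(A^{(u)})$ has leading cell $\pi(u)$.
\end{lemma}

\begin{proof}
Among the matrices with leading cell $u$ and leading entry $1$, choose $A^{(u)}$ so that the leading cell $\pi(u)$ of $U(A^{(u)})$ is as heavy as possible. If $\pi(u)=\pi(v)$ with $w(u)<w(v)$, then subtracting a suitable multiple of $A^{(v)}$ from $A^{(u)}$ cancels the leading entry of $U(A^{(u)})$ and keeps that of $A^{(u)}$. This contradicts our choice, so $\pi$ is injective.
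\end{proof}

\begin{lemma}\label{rook}
A permutation $\pi$ of the cells that permutes the transversals has the form $(i,j)\mapsto(\sigma(i),\rho(j))$ or $(i,j)\mapsto(\sigma(j),\rho(i))$, with $\sigma,\rho\in\Sn$.
\end{lemma}

\begin{proof}
Two distinct cells lie on a common line if and only if no transversal contains both, so $\pi$ preserves this relation. The lines are the sets of $n$ pairwise related cells, since a cell outside of a row is related to only one cell of that row, and likewise for columns. Hence $\pi$ permutes the lines. Two distinct lines are disjoint if and only if both are rows or both are columns. So $\pi$ either preserves the family of rows and the family of columns, or exchanges them.
\end{proof}

\subsection{The monomial factor of a transformation}

Let $U$ be a linear map that satisfies \eqref{C}, with $\alpha$ as in Proposition \ref{scalar}. Take $\pi$ and the matrices $A^{(u)}$ from Lemma \ref{elimination}, let $k_u$ be the leading entry of $U(A^{(u)})$, and define a linear map $T$ by
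$$T(E_u):=k_u\,E_{\pi(u)}.$$

\begin{prop}\label{key}
The map $\pi$ permutes the transversals, and $\widetilde g\circ T=\alpha\widetilde f$.
\end{prop}

\begin{proof}
Let $D$ be a transversal such that $w(\pi(D))\geq s$. Write \eqref{polarpreserved} for the family $(A^{(u)})_{u\in D}$. Lemma \ref{leading} applies to both sides, and gives
\begin{equation}\label{coefficients}
g[\pi(D)]\prod_{u\in D}k_u=\alpha\,f[D].
\end{equation}
The right-hand side is non-zero, so $\pi(D)$ is a transversal and $w(\pi(D))=s$.

It follows that $w(\pi(D))\leq s$ for \emph{every} transversal $D$. Now, shifting the row indices of any transversal $D$ modulo $n$ gives $n$ transversals $D^{(1)}=D,D^{(2)},\dots,D^{(n)}$ that partition the set of cells. Their images under $\pi$ partition it too, whence
$$\sum_{i=1}^nw\bigl(\pi(D^{(i)})\bigr)=\sum_{i=1}^nw\bigl(D^{(i)}\bigr)=ns.$$
No term on the left exceeds $s$, so all of them equal $s$.

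The first paragraph therefore applies to every transversal. Thus $\pi$ maps the finite set of transversals injectively into itself, hence onto itself. Summing over all transversals $D$ and using \eqref{coefficients}, we get
\[\widetilde g(T(M))=\sum_Dg[\pi(D)]\prod_{u\in D}k_uM_u=\alpha\sum_Df[D]\prod_{u\in D}M_u=\alpha\widetilde f(M).\qedhere\]
\end{proof}

\subsection{Proof of points (ii) and (iii)}

Let $T'(M)$ be $T(M)$ with its first column divided by $\alpha$, so that $\widetilde g\circ T'=\widetilde f$. By Lemma \ref{rook}, one of $T'$ and $M\mapsto T'(M^T)$ is a PH-map. The former is an $(f,g)$-transformation and the latter an $(f^T,g)$-transformation. This proves (ii), and (iii) follows by Remark \ref{invariance}. The proof of Theorem \ref{main} is complete. \qed

\section{A closed form for the transformations}\label{shapesection}

\subsection{Definitions and statement}

\begin{Def}
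The map $f$ is \textbf{normalized} if $f(\sigma\tau_{l,m})=-f(\sigma)$ for all $\sigma\in\Sn$ and all distinct column-$f$-equivalent $l,m$, and if $f^T$ has the same property. It is \textbf{fully-normalized} if, in addition, the column-$f$-classes are successive intervals of non-increasing sizes, and so are the row-$f$-classes.
\end{Def}

\begin{Def}
Let $f$ be fully-normalized.
\begin{itemize}
\item A \textbf{standard $f$-similarity} is a map $M\mapsto PMQ$, where $P$ and $Q$ are invertible and block-diagonal, along the row-$f$-classes for $P$ and along the column-$f$-classes for $Q$.
\item A permutation is \textbf{row-$f$-adapted} if it permutes the row-$f$-classes and is increasing on each of them. \textbf{Column-$f$-adapted} permutations are defined similarly.
\item A matrix $K$ is \textbf{super-$f$-adapted} if its first row and first column consist of ones, and $K_{i,j}$ depends only on the row-$f$-class of $i$ and the column-$f$-class of $j$.
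\end{itemize}
\end{Def}

\begin{theo}[{de Seguins Pazzis \cite[Theorem 5.2]{dSP}}]\label{shape}
Let $f$ and $g$ be fully-normalized, and let $U$ be a linear map that satisfies \eqref{C}. Then $U$ has exactly one of the following forms, in which $K\in\Mat_n(\F^*)$ is super-$g$-adapted:
\begin{enumerate}[(a)]
\item $M\mapsto K\star(P_\sigma V(M)P_\tau)$, where $\sigma$ is row-$f$-adapted, $\tau$ is column-$f$-adapted and $V$ is a standard $f$-similarity;
\item $M\mapsto K\star(P_\sigma V(M^T)P_\tau)$, where $\sigma$ is column-$f$-adapted, $\tau$ is row-$f$-adapted and $V$ is a standard $f^T$-similarity.
\end{enumerate}
In either case, $U$ determines $(K,\sigma,\tau,V)$.
\end{theo}

\subsection{The image of a row or a column}

The first assertion of the next lemma is a variant of \cite[Lemma 2.1]{dSP}.

\begin{lemma}\label{witness}
Let $g:\Sn\to\F^*$, let $l\neq m$, and let $z\in\F^n$. Then $\widetilde g$ vanishes at all matrices with $C_m=z\star C_l$ if and only if
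\begin{equation}\label{relation}
\forall\sigma\in\Sn,\quad g(\sigma)\,z_{\sigma(m)}+g(\sigma\tau_{l,m})\,z_{\sigma(l)}=0.
\end{equation}
If this holds and $g$ is normalized, then all the entries of $z$ are equal, and they are zero unless $l$ and $m$ are column-$g$-equivalent.
\end{lemma}

\begin{proof}
Substituting $z\star C_l$ for $C_m$ in $\widetilde g(M)$ gives a polynomial of degree at most $1$ in each remaining entry. Such a polynomial vanishes everywhere if and only if its coefficients do. Its monomials are the products $M_{\sigma(l),l}M_{\sigma(m),l}\prod_{j\neq l,m}M_{\sigma(j),j}$, with the coefficients displayed in \eqref{relation}.

If \eqref{relation} holds and one entry of $z$ is zero, then all are. If none is, then $l$ and $m$ are column-$g$-equivalent, and for normalized $g$ relation \eqref{relation} reads $z_{\sigma(m)}=z_{\sigma(l)}$ for all $\sigma$.
\end{proof}

Taking $z=(1,\dots,1)^T$, we see that for a fully-normalized $f$, the functional $\widetilde f$ is multilinear and alternating in the columns of any one class, and likewise for rows. Every standard $f$-similarity therefore satisfies
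\begin{equation}\label{similarity}
\widetilde f(PMQ)=\det P\,\det Q\;\widetilde f(M).
\end{equation}

For non-zero $x,y\in\F^n$, set
$$\calH_y:=\{x'y^T\mid x'\in\F^n\}\quad\text{and}\quad\calH^x:=\{xy'^T\mid y'\in\F^n\}.$$
We say that these spaces are of \textbf{column type} and of \textbf{row type}, respectively. The matrices supported in column $j$ form $\calH_{e_j}$, and those supported in row $i$ form $\calH^{e_i}$.

\begin{lemma}\label{lineimage}
Let $U$ be a linear map that satisfies \eqref{C}, with $g$ normalized. Let $\calW$ be the image under $U$ of the space of matrices supported in a line $L$. Then $\calW=\calH_y$ with $y$ supported in a column-$g$-class, or $\calW=\calH^x$ with $x$ supported in a row-$g$-class.
\end{lemma}

\begin{proof}
After permuting rows and possibly transposing in the source, which changes $f$ but not $g$, we may assume that $L$ is the last row. Its cells are the heaviest, so for $u\in L$ the matrix $A^{(u)}$ of Lemma \ref{elimination} is supported in $L$. The leading cells of the $n$ matrices $U(A^{(u)})\in\calW$ make up $\pi(L)$, which is a line by Proposition \ref{key} and Lemma \ref{rook}. By triangularity, restriction to that line is an isomorphism from $\calW$ to $\F^n$.

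Transposing in the target if necessary, we may assume that this line is a column, say the $l$-th. Then $\calW$ has a basis $B^{(1)},\dots,B^{(n)}$ with $C_l(B^{(k)})=e_k$. No transversal meets $L$ twice, so \eqref{units}, \eqref{polarpreserved} and the surjectivity of $U$ show that $\Phi_g$ vanishes as soon as two of its arguments lie in $\calW$.

Fix $m\neq l$. Let $\sigma\in\Sn$, set $p:=\sigma(l)$ and $q:=\sigma(m)$, and let $k\neq p$. Evaluate $\Phi_g$ at $B^{(p)}$, $B^{(k)}$ and the $n-2$ matrices $E_{\sigma(j),j}$ with $j\neq l,m$. Only $D_\sigma$ and $D_{\sigma\tau_{l,m}}$ can contribute, and we obtain
\begin{equation}\label{twobytwo}
g(\sigma)\,B^{(k)}_{q,m}+\delta_{k,q}\,g(\sigma\tau_{l,m})\,B^{(p)}_{p,m}=0.
\end{equation}
We deduce that $B^{(k)}_{q,m}=0$ whenever $q\neq k$. For $n\geq3$, it suffices to choose $p\notin\{k,q\}$ in \eqref{twobytwo}. For $n=2$, this entry is a non-zero multiple of $\widetilde g(B^{(k)})$, which is zero by \eqref{C}.

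Next, the case $k=q$ of \eqref{twobytwo} is relation \eqref{relation} for $z:=(B^{(k)}_{k,m})_{1\leq k\leq n}$. By Lemma \ref{witness}, $B^{(k)}_{k,m}$ is a scalar $y_m$ that does not depend on $k$, and $y_m=0$ unless $m$ is column-$g$-equivalent to $l$. With $y_l:=1$, we get $B^{(k)}=e_ky^T$ for all $k$, whence $\calW=\calH_y$.
\end{proof}

\subsection{Proof of Theorem \ref{shape}}

We start with the intersection argument familiar from the theory of rank one preservers \cite{MarcusMoyls}.

\medskip\noindent\textbf{Step 1: Separating the two forms.}
Two spaces of the same type are equal or meet trivially, whereas $\calH^x\cap\calH_y=\F xy^T$. In particular, no space is of both types. Apply Lemma \ref{lineimage} to $U^{-1}$, which satisfies \eqref{C} for the pair $(g,f)$. For all $i,j$, the spaces $U^{-1}(\calH^{e_i})$ and $U^{-1}(\calH_{e_j})$ meet in dimension $1$, so their types differ. Hence the spaces $U^{-1}(\calH_{e_j})$ all have one type, and the spaces $U^{-1}(\calH^{e_i})$ have the other.

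Form (a) forces $U^{-1}(\calH_{e_1})$ to be of column type, and form (b) forces it to be of row type, so the two forms exclude each other. Replacing $U$ with $M\mapsto U(M^T)$ and $f$ with $f^T$ exchanges both the types and the forms. We may thus assume that
$$U^{-1}(\calH^{e_i})=\calH^{x_i}\quad\text{and}\quad U^{-1}(\calH_{e_j})=\calH_{y_j},$$
where each vector $x_i$ is supported in a row-$f$-class and each vector $y_j$ in a column-$f$-class.

\medskip\noindent\textbf{Step 2: Factorizing $U$.}
Taking intersections, we find $K\in\Mat_n(\F^*)$ such that
\begin{equation}\label{rankone}
\forall i,j,\quad U(x_iy_j^T)=K_{i,j}E_{i,j}.
\end{equation}
Rescale the $x_i$, and then the $y_j$, so that the first column and the first row of $K$ consist of ones. The matrices $x_iy_j^T$ span $\Mat_n(\F)$, so the matrices $X$ and $Y$ with respective columns $x_i$ and $y_j$ are invertible. Then \eqref{rankone} reads $U(M)=K\star\bigl(X^{-1}M(Y^T)^{-1}\bigr)$.

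By independence, a row-$f$-class $O$ supports at most $|O|$ of the $x_i$. As there are $n$ vectors in all, it supports exactly $|O|$ of them. So there is a unique $\sigma\in\Sn$, increasing on each row-$f$-class, such that $x_{\sigma(i)}$ is supported in the class of $i$ for all $i$. The latter condition means that $XP_\sigma$ is block-diagonal. Define $\rho$ in the same way from $Y$ and the column-$f$-classes. With
$$P:=(XP_\sigma)^{-1},\qquad Q:=\bigl((YP_\rho)^T\bigr)^{-1},\qquad\tau:=\rho^{-1},$$
the map $V:M\mapsto PMQ$ is a standard $f$-similarity, and
$$U(M)=K\star(P_\sigma V(M)P_\tau).$$

\medskip\noindent\textbf{Step 3: The factors are adapted.}
By \eqref{similarity}, the PH-map $U\circ V^{-1}$ satisfies \eqref{C}. By Remark \ref{invariance}, $\sigma$ and $\rho$ carry the row and column classes of $f$ onto those of $g$. Hence $r(f)=r(g)$ and $c(f)=c(g)$. Being fully-normalized, $f$ and $g$ then have the same classes. So $\sigma$ is row-$f$-adapted, while $\rho$ and its inverse $\tau$ are column-$f$-adapted.

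Let $l\neq m$ be column-$g$-equivalent. The functional $\widetilde f$ vanishes when columns $\tau(l)$ and $\tau(m)$ are equal. Applying $U\circ V^{-1}$, we see that $\widetilde g$ vanishes when $C_m=z\star C_l$, where $z_i:=K_{i,m}/K_{i,l}$. By Lemma \ref{witness}, $z_i=z_1=1$ for all $i$, so $C_l(K)=C_m(K)$. The same argument applies to rows, and $K$ is super-$g$-adapted. Thus $U$ has form (a).

\medskip\noindent\textbf{Step 4: Uniqueness.}
Take any expression of $U$ in form (a), with $V:M\mapsto PMQ$. The columns $x_i$ of $(P_\sigma P)^{-1}$ and $y_j$ of $\bigl((QP_\tau)^T\bigr)^{-1}$ satisfy \eqref{rankone}, so $U$ determines each of them up to a non-zero factor. Their supports determine $\sigma$ and $\tau^{-1}$ by the rule of Step 2. Moreover, $K_{i,j}$ is determined up to a factor of the form $\lambda_i\mu_j$. The condition on the first row and column of $K$ gives $\lambda_i\mu_1=\lambda_1\mu_j=1$ for all $i,j$, whence $\lambda_i\mu_j=1$. So $K$ is unique, and finally $U,K,\sigma,\tau$ determine $V$. \qed

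\begin{thebibliography}{99}

\bibitem{Botta}
P. Botta, Linear transformations that preserve the permanent, \emph{Proc. Amer. Math. Soc.} \textbf{18} (1967), 566--569.

\bibitem{BI}
P. B\"urgisser and C. Ikenmeyer, Fundamental invariants of orbit closures, \emph{J. Algebra} \textbf{477} (2017), 390--434.

\bibitem{Dieudonne}
J. Dieudonn\'e, Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables, \emph{Arch. Math.} \textbf{1} (1948), 282--287.

\bibitem{Frobenius}
G. Frobenius, \"Uber die Darstellung der endlichen Gruppen durch lineare Substitutionen, \emph{Sitzungsber. Preuss. Akad. Wiss. Berlin} (1897), 994--1015.

\bibitem{GMS}
A. Guterman, R. Meshulam and I. Spiridonov, Maximal generalized rank in graphical matrix spaces, arXiv:2212.11193 (2022).

\bibitem{Huang}
H. Huang, Linear rank-$k$ nonincreasing and preserving maps (also listed as: Linear preservers of determinantal loci and rank strata), arXiv:2611.31807 (2026).

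\bibitem{MarcusMay}
M. Marcus and F. C. May, The permanent function, \emph{Canad. J. Math.} \textbf{14} (1962), 177--189.

\bibitem{MarcusMoyls}
M. Marcus and B. N. Moyls, Transformations on tensor product spaces, \emph{Pacific J. Math.} \textbf{9} (1959), 1215--1221.

\bibitem{Meshulam}
R. Meshulam, On the maximal rank in a subspace of matrices, \emph{Quart. J. Math. Oxford} \textbf{36} (1985), 225--229.

\bibitem{Ryser}
H. J. Ryser, \emph{Combinatorial Mathematics}, Carus Mathematical Monographs 14, Mathematical Association of America, 1963.

\bibitem{dSP}
C. de Seguins Pazzis, On the linear preservers of Schur matrix functionals, \emph{Linear Algebra Appl.} \textbf{567} (2019), 63--117. Statement numbers refer to arXiv:1807.06264.

\end{thebibliography}

\end{document}
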